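\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Rc}{\mathcal R}
\newcommand{\TT}{\mathcal T(\boldsymbol\mu)}
\newcommand{\one}{\mathbf 1}

\title{\Large\bf Distribution-constrained optimal stopping with arbitrarily many marginals: a strong Root-type solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

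\begin{abstract}
Deng and Huang \cite{DH} constructed the Root-type solution of the distribution-constrained multiple stopping problem for Brownian motion and finitely many atomless laws with finite mean. We construct it for stochastically increasing families of laws of any cardinality, including a continuum, provided that no mass accumulates at time zero. Atoms, infinite means and mass at infinity are allowed. The underlying process may be Brownian motion, a L\'evy process with atomless marginals, or a nondegenerate diffusion with Lipschitz coefficients. The solution needs no randomization, is unique, and obeys a stability estimate that does not depend on the number of marginals. For finitely many marginals we identify it with iterated barrier hitting times, and we construct dual optimizers giving a pathwise martingale inequality.
\end{abstract}

\section{Introduction}

Fix a real Markov process $X$ and a law $\mu$ on the time axis. In \textit{distribution-constrained optimal stopping} one optimizes an expected reward over the stopping times with law $\mu$. Bayraktar and Miller \cite{BM} treated Brownian motion and laws with finitely many atoms, and K\"allblad \cite{K} proved a dynamic programming principle for general laws. Beiglb\"ock, Eder, Elgert and Schmock \cite{BEES} showed that, for several rewards, the unique optimizer has the form
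\[
\tau=\inf\{t>0:X_t\le b(t)\}.
\]
Finding $b$ is the inverse first-passage problem \cite{An,CCCS}. For Brownian motion, Ekstr\"om and Janson \cite{EJ} obtained $b$ from an optimal stopping problem run backward in time. Klump and Savov \cite{KS} proved existence and uniqueness of $b$ for L\'evy processes and diffusions, and asked whether the links with optimal stopping extend beyond Brownian motion.

These works concern a single law. Deng and Huang \cite{DH} considered ordered stopping times $\tau_1\le\dots\le\tau_n$ with laws $\mu_1,\dots,\mu_n$. Adapting the multi-marginal Root embedding of Cox, Ob{\l}\'oj and Touzi \cite{COT}, they built a solution from $n$ nested backward stopping problems and proved it optimal. Their theorem \cite[Theorem 2.4]{DH} requires that $X$ be Brownian motion, that $n$ be finite, and that the laws be atomless with finite mean. They suggest an extension to Ornstein--Uhlenbeck processes, and they leave aside the construction of dual optimizers \cite[Remarks 2.13 and 2.14]{DH}. Later, Deng and Zhang \cite{DZ} treated the running-maximum reward for one atomless law. That problem involves a reflected process and is not covered here.

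Our first contribution, Theorems \ref{thm:main} and \ref{thm:barrier}, removes all of these restrictions of \cite{DH}. The main new case is that of infinitely many marginals. For the Skorokhod embedding problem, the analogous step was taken by Richard, Tan and Touzi \cite{RTT}. They obtain a weak limit on a possibly enlarged space, and they identify its potential function when the marginals depend differentiably on the parameter. Here no regularity in the parameter is needed. The finite solutions converge in probability, and the limit consists of stopping times of $X$ itself. It is the only extremal family, even among randomized ones. The limit cannot in general be read off from barriers (Example \ref{ex:nobarrier}), so compactness of barriers is not the right tool. We use instead a stability estimate that is uniform in the number of marginals.

Our second contribution concerns optimality. We prove uniqueness of the optimizer for strictly monotone rewards (Theorem \ref{thm:opt}). For finitely many marginals and a class of bounded rewards we prove a pathwise martingale inequality, with no regularity of the barriers (Theorem \ref{thm:dual}).

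Several ingredients are borrowed. Matching thresholds successively on a time grid goes back to \cite{An}; see also \cite{EJ,KS}. The recursion \eqref{eq:rec}, the lower bound in Proposition \ref{prop:value} and the passage from survival tails to rewards follow \cite{DH}. The backward process is a pathwise Siegmund dual \cite{S,CS}, and discrete time reversal was used for Root embeddings in \cite{BCGH,CG}. The new step is the identity \eqref{eq:defect} and the estimate drawn from it.

\textbf{Organization of the paper.} Section \ref{sec:main} states the results and shows by examples what limits them. Section \ref{sec:proof} constructs the solution and identifies the barriers. Section \ref{sec:opt} proves the optimality results. The appendix contains two technical lemmas.

\subsection{Notations}

The space $(\Omega,\Fc,\F=(\Fc_t)_{t\ge0},\P)$ satisfies the usual conditions. Stopping times take values in $[0,\infty]$ and refer to $\F$ unless stated otherwise. This filtration may be larger than the augmented natural filtration $\F^X$ of $X$, so randomized stopping is allowed. For a stopping time $\theta$ put
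\[
v_\theta(t,x):=\P(\theta>t,\ X_t>x).
\]
The symbol $\triangle$ denotes symmetric difference, $\inf\varnothing=+\infty$ and $\sup\varnothing=-\infty$.

\section{The Root-type solution for an arbitrary family of marginals}\label{sec:main}

\subsection{Formulation of the problem}

\begin{assumption}\label{ass:X}
We have $X_t=\Phi_t(X_0)$, where $X_0$ is $\Fc_0$-measurable and the $\Phi_t$ are random increasing homeomorphisms of $\R$ with $\Phi_0=\mathrm{id}$. Put $\Phi_{s,t}:=\Phi_t\circ\Phi_s^{-1}$. Let $\Hc_{s,t}$ be generated by the null sets and the variables $\Phi_{r,r'}(y)$, $s\le r\le r'\le t$, $y\in\R$. We assume:
\begin{enumerate}
\item for each $y$, the process $t\mapsto\Phi_t(y)$ is adapted and all its paths are right-continuous;
\item $\Hc_{s,t}$ is independent of $\Fc_s$ for $s\le t$;
\item the law $\lambda_t$ of $X_t$ is atomless for $t>0$.
\end{enumerate}
\end{assumption}

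\begin{example}
(a) Let $\Phi_t(y)=y+L_t$, with $L$ an $\F$-L\'evy process. The assumption holds if $L$ has a Gaussian part or an infinite L\'evy measure \cite[Theorem 27.4]{Sato}. It holds for every $L$ if $X_0$ is atomless.

(b) Let $dX_t=f(X_t)\,dt+\nu(X_t)\,dW_t$, with $W$ an $\F$-Brownian motion, $f$ and $\nu$ Lipschitz, and $\nu>0$. The solutions form a continuous flow of homeomorphisms \cite[Section 4.5]{Ku}, and $X_t$ has a density for $t>0$ \cite[Theorem 2.3.1]{Nu}. So the assumption holds, in particular for Ornstein--Uhlenbeck processes.
\end{example}

\begin{assumption}\label{ass:mu}
The index set $I$ is totally ordered, and $\boldsymbol\mu=(\mu_a)_{a\in I}$ are probability measures on $(0,\infty]$. The survival functions $g_a(t):=\mu_a((t,\infty])$ are nondecreasing in $a$, and
\begin{equation}\label{eq:alpha}
\alpha(\delta):=\sup_{a\in I}\mu_a((0,\delta])\longrightarrow0\qquad\text{as }\delta\downarrow0.
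\end{equation}
\end{assumption}

Condition \eqref{eq:alpha} is automatic if $I$ has a least element, for instance if $I$ is finite or $I=[0,1]$. Both assumptions are in force from now on. The admissible families are
\[
\TT:=\{(\rho_a)_{a\in I}:\ \rho_a\text{ is a stopping time},\ \rho_a\sim\mu_a,\ \rho_a\le\rho_{a'}\text{ a.s. whenever }a\le a'\}.
\]

\subsection{Probabilistic characterization of the solution}

The backward process from $(t,x)$ is $Y^{t,x}_r:=\Phi_{r,t}^{-1}(x)=\Phi_r(\Phi_t^{-1}(x))$, $0\le r\le t$. It is right-continuous in $r$, and $Y_r^{t,x}$ is $\Hc_{r,t}$-measurable. On every path,
\begin{equation}\label{eq:order}
X_t>x\quad\Longleftrightarrow\quad X_r>Y_r^{t,x}\qquad(0\le r\le t).
\end{equation}
Let $\Bc^t$ be the set of random times $R$ that take finitely many values in $[0,t]$ and satisfy $\{R=r\}\in\Hc_{r,t}$ for all $r$.

For a finite set $J=\{a_1<\dots<a_n\}\subset I$, put $w_k:=g_{a_k}-g_{a_{k-1}}$, with $g_{a_0}:=0$. Starting from $u_0^J(t,x):=\one_{\{t=0\}}\P(X_0>x)$, define
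\begin{equation}\label{eq:rec}
u_k^J(t,x):=\inf_{R\in\Bc^t}\E\Big[u^J_{k-1}(R,Y_R^{t,x})+w_k(R)\one_{\{R>0\}}\Big],\qquad k=1,\dots,n.
\end{equation}
Each $u_k^J$ is nonincreasing in $x$, so the expectations make sense, and $u_k^J(0,x)=\P(X_0>x)$. For $a\in I$ set
\[
u_a:=\inf\{u_k^J:\ J\subset I\text{ finite},\ a_k=a\}.
\]

One more quantity is needed. Given $t>0$ and a continuous, strictly increasing $\phi:\R\to\R$, put
\[
\kappa(\delta,\eta):=\E\Big[\sup_{z\in\R}\lambda_\delta\big(\{y:\ z-\eta\le\phi(\Phi_{\delta,t}(y))\le z\}\big)\Big],\qquad 0<\delta<t,\quad \eta>0.
\]
It does not depend on $\boldsymbol\mu$. The image of $\lambda_\delta$ under $\phi\circ\Phi_{\delta,t}$ is atomless, so bounded convergence gives $\kappa(\delta,\eta)\to0$ as $\eta\downarrow0$.

\begin{theorem}\label{thm:main}
There is a family $\sigma\in\TT$ of $\F^X$-stopping times with the following properties, for all $\rho\in\TT$, $a\in I$ and $t>0$.
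\begin{enumerate}
\item[(i)] For every $x\in\R$,
\[
\P(\rho_a>t,\ X_t>x)\ \le\ \P(\sigma_a>t,\ X_t>x)\ =\ u_a(t,x).
\]
\item[(ii)] Let $\phi$ be as above, with $\E|\phi(X_t)|<\infty$, and put $\Delta:=\E[\phi(X_t)(\one_{\{\sigma_a>t\}}-\one_{\{\rho_a>t\}})]$. For $0<\delta<t$ and $\eta>0$,
\begin{equation}\label{eq:stab}
\P\big(\{\rho_a>t\}\triangle\{\sigma_a>t\}\big)\le2\big(\alpha(\delta)+\kappa(\delta,\eta)+\Delta/\eta\big).
\end{equation}
If $v_{\rho_a}(t,\cdot)=u_a(t,\cdot)$, then $\{\rho_a>t\}=\{\sigma_a>t\}$ a.s. In particular, (i) determines each $\sigma_a$ a.s.
\item[(iii)] Let $\sigma^J$ be the solution for a finite subfamily $(\mu_a)_{a\in J}$. Then $\sigma_a^J\to\sigma_a$ in probability in $[0,\infty]$, along the finite subsets $J\subset I$ directed by inclusion.
\end{enumerate}
\end{theorem}

For Brownian motion and $\phi(x)=x$ we have $\kappa(\delta,\eta)\le\eta/\sqrt{2\pi\delta}$. Optimizing over $\eta$ then bounds the left side of \eqref{eq:stab} by $2\alpha(\delta)+4(2\pi\delta)^{-1/4}\sqrt\Delta$.

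\begin{theorem}\label{thm:barrier}
Let $I=\{1,\dots,n\}$, $u_0:=u_0^I$ and $\sigma_0:=0$. Then $u_k=u_k^I$, and
\[
\Rc^k:=\{(t,x)\in(0,\infty)\times\R:\ u_k(t,x)=u_{k-1}(t,x)+w_k(t)\}=\{(t,x):\ x\le b_k(t)\}
\]
for a Borel function $b_k:(0,\infty)\to[-\infty,\infty]$. Almost surely,
\[
\sigma_k=\inf\{t>0:\ t\ge\sigma_{k-1},\ (t,X_t)\in\Rc^k\},\qquad k=1,\dots,n,
\]
and the infimum is attained when it is finite.
\end{theorem}

\begin{remark}
Let $X$ be Brownian motion started at $0$. Then $s\mapsto Y^{t,x}_{t-s}$ is a Brownian motion started at $x$, with augmented filtration $(\Hc_{t-s,t})_s$. By Lemma \ref{lem:general}, the infimum in \eqref{eq:rec} may be taken over all $R$ for which $t-R$ is a stopping time of this filtration. Hence $u_k$ and $\sigma_k$ are the objects of \cite{DH}, and Theorems \ref{thm:main} and \ref{thm:barrier} contain \cite[Theorem 2.4]{DH}.

In this case, with $I$ finite, our hypotheses are also necessary, apart from trivial marginals equal to $\delta_0$. Indeed, ordered times have ordered laws, and Blumenthal's zero-one law excludes any other atom at $0$.

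When the laws have atoms, $\Rc^k$ need not be closed. For $\mu_1=\delta_1$ and $\mu_2=\delta_2$ we get $\Rc^2=((0,1)\cup[2,\infty))\times\R$, and its closure would stop at the wrong time.
\end{remark}

The next three examples mark the limits of the theorems.

\begin{example}[Condition \eqref{eq:alpha} cannot be dropped]
Let $I=(0,1]$ and $\mu_a=\frac12(\delta_a+\delta_{2a})$, and let $\rho\in\TT$. For $a<a'<2a$ we have $\{\rho_a>a\}\subset\{\rho_{a'}>a'\}$ a.s., and both events have probability $\frac12$. So $\{\rho_a>a\}$ does not depend on $a$, up to null sets, and it belongs to $\Fc_0$. Hence no admissible family exists in the Brownian filtration, although every finite subfamily has one.
\end{example}

\begin{example}[Barriers do not describe the infinite case]\label{ex:nobarrier}
Let $X$ be Brownian motion and $I=[1,2]$. Let $\mu_a$ be the law of $a+\xi$, where $\xi$ takes values in the positive rationals and charges each of them.

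Taking right limits along rationals gives a version of $(\sigma_a)$ that is nondecreasing in $a$ on almost every path. By Fubini's theorem, almost surely $\sigma_a-a$ is rational for a.e.\ $a$. The derivative of this function vanishes a.e.\ on each of its level sets, hence a.e. Thus $\sigma_a\ge\sigma_1+a-1$, and equality holds a.s.\ because the two sides have the same law.

Now let $a'<a$ and $t>a'$. The event $\{\sigma_{a'}\le t<\sigma_a\}$ contains a.s.\ an event $\{\sigma_1=q\}$ of positive probability with $q<t$. So $X_t$ is unbounded below on it, and $u_a(t,x)-u_{a'}(t,x)<g_a(t)-g_{a'}(t)$ for all $x$. Therefore, after $\sigma_{a'}$, the process never visits the contact set $\{u_a-u_{a'}=g_a-g_{a'}\}$, although $\sigma_a<\infty$.
\end{example}

\begin{example}[Uniqueness can fail if trajectories merge]
Let $X$ be Brownian motion reflected upward at $0$ and started there, with local time $L$. Let $\xi$ be exponential and $\Fc_0$-measurable, and let $\mu$ be the law of $\rho:=\inf\{t:L_t>\xi\}$. For any $\theta\sim\mu$, the strong Markov property and stochastic monotonicity give
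\[
\P(\theta\le t,\ X_t>x)\ge\int_{(0,t]}\P(X_{t-s}>x)\,\mu(ds).
\]
Equality holds for $\rho$, since $X_\rho=0$. So $\rho$ maximizes $v_\theta$, and an independent copy of $\xi$ gives a different maximizer. Compare \cite[Section 2]{KS}.
\end{example}

\subsection{Optimality and a pathwise inequality}

\begin{theorem}\label{thm:opt}
Let $h(t,x)$ be Borel and nondecreasing in $x$ for a.e.\ $t$, with $\E\int_0^T|h(t,X_t)|\,dt<\infty$ for all $T$. Let $Z$ be a process such that $Z_t-\int_0^th(s,X_s)\,ds$ is a right-continuous martingale. Let $\rho\in\TT$ and $a\in I$. Suppose that, for $\theta\in\{\rho_a,\sigma_a\}$, $Z_{T\wedge\theta}$ converges in $L^1$ as $T\to\infty$ to a limit $Z_\theta$. Then
\[
\E[Z_{\rho_a}]\le\E[Z_{\sigma_a}].
\]
If $h(t,\cdot)$ is strictly increasing for a.e.\ $t$, equality holds only when $\rho_a=\sigma_a$ a.s.
\end{theorem}

Thus $\sigma$ optimizes all coordinates at once, and hence any sum of such rewards over $a$. For Brownian motion, the choice $Z_t=F(t,X_t)$, $h=\partial_tF+\frac12\partial_{xx}F$ recovers \cite[Theorem 2.7]{DH}. With the Ornstein--Uhlenbeck generator in place of $\frac12\partial_{xx}$, we obtain the extension suggested in \cite[Remark 2.14]{DH}.

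For the dual statement, let $I=\{1,\dots,n\}$, take finite measures $\Lambda_1,\dots,\Lambda_n$ on $(0,\infty)\times\R$, and set
\[
Z_s^k:=\int\one_{\{t<s,\ X_t>x\}}\,\Lambda_k(dt,dx),\qquad s\in[0,\infty].
\]
Up to a deterministic function of $s$, these rewards include $\int_0^sh_k(t,X_t)\,dt$ whenever $h_k$ is nondecreasing in $x$ and $\int_0^\infty\sup_x|h_k(t,x)|\,dt<\infty$. To see this, take $\Lambda_k(dt,dx)=dt\,h_k(t,dx)$.

\begin{theorem}\label{thm:dual}
There are bounded nondecreasing functions $\psi_k$ on $[0,\infty]$ and uniformly integrable right-continuous martingales $M^k$ such that, almost surely, for all $0=s_0\le s_1\le\dots\le s_n\le\infty$,
\begin{equation}\label{eq:dual}
\sum_{k=1}^nZ^k_{s_k}\le M_0^1+\sum_{k=1}^n\Big(\psi_k(s_k)-\psi_k(s_{k-1})+M^k_{s_k}-M^k_{s_{k-1}}\Big).
\end{equation}
Equality holds a.s.\ at $(s_1,\dots,s_n)=(\sigma_1,\dots,\sigma_n)$.
\end{theorem}

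The right side of \eqref{eq:dual} has the same expectation for all $\rho\in\TT$, so it is an optimal semi-static superhedge. For $n=1$ this is dual attainment for the problem of \cite[Remark 3.8]{BEES}, in the class of monotone static terms and uniformly integrable martingales.

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:barrier}}\label{sec:proof}

We first solve the problem on a finite grid of indices and times, with estimates that do not depend on the grid. We then refine the grid, and finally identify the hitting times.

\subsection{A switching lemma}

\begin{lemma}\label{lem:switch}
Let $R\in\Bc^t$, and let $D_r\in\Fc_r$ for each value $r$ of $R$. Put $f(r,y):=\P(D_r,\,X_r>y)$. Then
\[
\E[f(R,Y^{t,x}_R)]=\sum_r\P(R=r,\ D_r,\ X_t>x).
\]
\end{lemma}

\begin{proof}
The pair $(\one_{\{R=r\}},Y_r^{t,x})$ is independent of $(\one_{D_r},X_r)$. So $\E[\one_{\{R=r\}}f(r,Y_r^{t,x})]=\P(R=r,\,D_r,\,X_r>Y_r^{t,x})$. Now use \eqref{eq:order} and sum over $r$.
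\end{proof}

\subsection{The problem on a finite grid}

A \textit{grid} is a pair $\Pi=(J,G)$, with $J=\{a_1<\dots<a_n\}\subset I$ and $G=\{t_1<\dots<t_N\}\subset(0,\infty)$. Put $t_0:=0$. A \textit{$\Pi$-array} is a family of events $B_{k,j}\in\Fc_{t_j}$, $1\le k\le n$, $1\le j\le N$, such that
\begin{equation}\label{eq:array}
\P(B_{k,j})=g_{a_k}(t_j),\qquad B_{k-1,j}\subset B_{k,j}\subset B_{k,j-1}\quad\text{a.s.},
\end{equation}
where $B_{0,j}:=\varnothing$ and $B_{k,0}:=\Omega$. Every $\rho\in\TT$ gives the array $B_{k,j}=\{\rho_{a_k}>t_j\}$.

We build a particular array, with $A_{k,j}\in\Fc^X_{t_j}$, by the recursion
\begin{equation}\label{eq:A}
A_{k,j}:=\big(A_{k,j-1}\cap\{X_{t_j}>\beta_{k,j}\}\big)\cup\big(A_{k-1,j}\cap\{X_{t_j}\le\beta_{k,j}\}\big).
\end{equation}
Suppose that \eqref{eq:array} holds at the earlier sites. Then $A_{k-1,j}\subset A_{k,j-1}$. This is trivial if $k=1$ or $j=1$, and otherwise $A_{k-1,j-1}$ lies between the two sets. So the inclusions in \eqref{eq:array} hold at $(k,j)$. Since $X_{t_j}$ is atomless, $\P(A_{k,j})$ moves continuously from $g_{a_k}(t_{j-1})$ to $g_{a_{k-1}}(t_j)$ as $\beta_{k,j}$ runs through $[-\infty,\infty]$. We fix a value of $\beta_{k,j}$ for which it equals $g_{a_k}(t_j)$.

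The recursion can be read as a walk. Given $y=(y_1,\dots,y_j)$, start at $(k,j)$. From a site $(l,i)$ with $l,i\ge1$, step \textit{left} to $(l,i-1)$ if $y_i>\beta_{l,i}$, and \textit{down} to $(l-1,i)$ otherwise. Put $\chi_{k,j}(y)=1$ if the walk ends in column $0$, and $\chi_{k,j}(y)=0$ if it ends in row $0$. Then
\[
\one_{A_{k,j}}=\chi_{k,j}(X_{t_1},\dots,X_{t_j}).
\]
The induction above also gives $\chi_{k-1,j}\le\chi_{k,j-1}$, so that
\[
\chi_{k,j}=\max\{\chi_{k-1,j},\ \chi_{k,j-1}\one_{\{y_j>\beta_{k,j}\}}\}.
\]
Hence $\{\chi_{k,j}=1\}$ is open, and it is stable under increasing the coordinates.

\begin{proposition}\label{prop:key}
Let $(B_{l,i})$ be a $\Pi$-array. Fix $(k,j)$ and write $t=t_j$, $A=A_{k,j}$, $B=B_{k,j}$. Then
\[
\P(B,\,X_t>x)\le\P(A,\,X_t>x),\qquad x\in\R.
\]
Moreover, let $\phi,\delta,\eta$ be as in Theorem \ref{thm:main}(ii), and put $\Delta:=\E[\phi(X_t)(\one_A-\one_B)]$. Then $\Delta\ge0$ and
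\[
\P(A\triangle B)\le2\big(\alpha(\delta)+\kappa(\delta,\eta)+\Delta/\eta\big).
\]
\end{proposition}

\begin{proof}
\textbf{Step 1: an exact formula for the gap.} Fix $x$ and put $C:=\{X_t>x\}$. Run the walk from $(k,j)$ with $y_i=Y^{t,x}_{t_i}$, and let $S$ be the event that it ends in column $0$. Let $D_{l,i}$ and $L_{l,i}$ be the events that it visits $(l,i)$ and then steps down, respectively left. Define
\[
V^B:=\sum_{l,i}\one_{D_{l,i}}\one_{B_{l,i}\setminus B_{l-1,i}},\qquad
H^B:=\sum_{l,i}\one_{L_{l,i}}\one_{B_{l,i-1}\setminus B_{l,i}}.
\]
Summing the increments of $\one_{B_{l,i}}$ along the walk gives, almost surely,
\begin{equation}\label{eq:tele}
\one_B-\one_S=V^B-H^B.
\end{equation}
Therefore
\[
\one_{B\cap C}=\one_{S\cap C}+V^B-\big(V^B\one_{C^c}+H^B\one_C\big).
\]
The event $D_{l,i}$ belongs to $\Hc_{t_i,t}$, so it is independent of $\Fc_{t_i}$. Hence $\E[V^B]=\sum_{l,i}\P(D_{l,i})w_l(t_i)$, which is the same for all arrays.

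For the array $(A_{l,i})$, the term in parentheses vanishes. Indeed, on $D_{l,i}\cap C^c$ we have $X_{t_i}\le Y^{t,x}_{t_i}\le\beta_{l,i}$ by \eqref{eq:order}, so $\one_{A_{l,i}}=\one_{A_{l-1,i}}$. On $L_{l,i}\cap C$ we have $X_{t_i}>Y^{t,x}_{t_i}>\beta_{l,i}$, so $\one_{A_{l,i}}=\one_{A_{l,i-1}}$. Subtracting the expectations for the two arrays, we obtain
\begin{equation}\label{eq:defect}
\P(A\cap C)-\P(B\cap C)=\E\big[V^B\one_{C^c}+H^B\one_C\big]\ge0.
\end{equation}
This proves the first assertion.

\textbf{Step 2: a random threshold.} The maps $x\mapsto Y^{t,x}_{t_i}$ are continuous and increasing. So there is a random variable $\zeta\in[-\infty,\infty]$ such that $S=\{x>\zeta\}$ for every $x$. By \eqref{eq:tele}, $V^B\ge1$ on $B\setminus S$. Thus the left side of \eqref{eq:defect} is at least $\P(B,\ X_t\le x\le\zeta)$. Integrate against $d\phi(x)$ and use $\P(A)=\P(B)$. With $\phi(\pm\infty)$ understood as limits, this gives
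\begin{equation}\label{eq:gap}
\Delta\ge\E\big[(\phi(\zeta)-\phi(X_t))^+\one_B\big].
\end{equation}

\textbf{Step 3: separating the threshold from $X_\delta$.} Let $p$ be the largest index with $t_p\le\delta$, so that $0\le p<j$. Apply the same reasoning to the walk stopped in column $p$. It gives a random variable $\zeta'\le\zeta$ such that the walk driven by $Y^{t,x}$ reaches column $p$ exactly when $x>\zeta'$. Only the times $t_{p+1},\dots,t_j$ are involved, so $\zeta'$ is $\Hc_{\delta,t}$-measurable.

For $x=X_t$ we have $Y_r^{t,x}=X_r$. So on $\{X_t>\zeta'\}$ the walk driven by $X$ reaches a site $(l,p)$ with $l\ge1$, and $\one_A=\one_{A_{l,p}}\ge\one_{A_{1,p}}$. Consequently $B\setminus A$ is contained in the union of the three events
\[
A_{1,p}^c,\qquad\{\phi(\zeta')-\eta\le\phi(X_t)\le\phi(\zeta')\},\qquad B\cap\{\phi(\zeta)-\phi(X_t)>\eta\}.
\]
The first has probability at most $\alpha(\delta)$. The second has probability at most $\kappa(\delta,\eta)$, because $X_t=\Phi_{\delta,t}(X_\delta)$ and $X_\delta$ is independent of $\Hc_{\delta,t}$. The third has probability at most $\Delta/\eta$, by \eqref{eq:gap}. Finally, $\P(A\triangle B)=2\P(B\setminus A)$.
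\end{proof}

\begin{proposition}\label{prop:value}
For $\rho\in\TT$, $1\le k\le n$, $1\le j\le N$ and $x\in\R$,
\[
v_{\rho_{a_k}}(t_j,x)\le u_k^J(t_j,x)\le\P(A_{k,j},\,X_{t_j}>x).
\]
\end{proposition}

\begin{proof}
Write $v_k:=v_{\rho_{a_k}}$ and $v_0:=u_0^J$. The ordering and the laws of $\rho$ give
\[
v_k(r,y)\le v_{k-1}(r,y)+w_k(r)\one_{\{r>0\}}.
\]
For $R\in\Bc^t$, Lemma \ref{lem:switch} gives
\[
v_k(t,x)\le\P(\rho_{a_k}>R,\ X_t>x)=\E[v_k(R,Y_R^{t,x})].
\]
By induction on $k$, we conclude that $v_k\le u_k^J$ everywhere.

For the upper bound, put $\bar v_k(t_i,y):=\P(A_{k,i},\,X_{t_i}>y)$ and $\bar v_0:=u_0^J$. Write $Y=Y^{t_j,x}$. Let $R$ be the largest $t_i$ with $1\le i\le j$ and $Y_{t_i}\le\beta_{k,i}$, and let $R=0$ if there is none. Then $R\in\Bc^{t_j}$. On $\{R=t_i,\,X_{t_j}>x\}$, \eqref{eq:order} and \eqref{eq:A} give $\one_{A_{k,j}}=\one_{A_{k,i}}$. So Lemma \ref{lem:switch} yields $\bar v_k(t_j,x)=\E[\bar v_k(R,Y_R)]$.

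If $i\ge1$ and $y\le\beta_{k,i}$, then $A_{k,i}\setminus A_{k-1,i}\subset\{X_{t_i}>y\}$. Hence $\bar v_k(t_i,y)=\bar v_{k-1}(t_i,y)+w_k(t_i)$. Also $\bar v_k(0,\cdot)=\bar v_{k-1}(0,\cdot)$. Therefore
\[
\bar v_k(t_j,x)=\E\big[\bar v_{k-1}(R,Y_R)+w_k(R)\one_{\{R>0\}}\big].
\]
By induction on $k$, the right side is at least $u_k^J(t_j,x)$.
\end{proof}

\subsection{Passage to the general case}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Order the grids by inclusion. For a grid $\Pi$ with $a=a_k$ and $t=t_j$, write $A_a^\Pi(t):=A_{k,j}$. Fix $(a,t)$, take $\phi=\arctan$, and put $e^\Pi:=\E[\phi(X_t)\one_{A^\Pi_a(t)}]$.

If $\Pi\subset\Pi'$, the array built on $\Pi'$ restricts to a $\Pi$-array. By Proposition \ref{prop:key}, $e^{\Pi'}\le e^\Pi$ and
\[
\P\big(A_a^\Pi(t)\triangle A_a^{\Pi'}(t)\big)\le2\big(\alpha(\delta)+\kappa(\delta,\eta)+(e^\Pi-e^{\Pi'})/\eta\big).
\]
The net $(e^\Pi)$ is bounded and monotone, so it converges. Choosing first $\delta$, then $\eta$, then $\Pi$, we see that the indicators of $A_a^\Pi(t)$ form a Cauchy net in $L^1$. Their limit is the indicator of an event $A_a(t)\in\Fc_t^X$. We have $\P(A_a(t))=g_a(t)$, and $A_a(t)\subset A_{a'}(t')$ a.s.\ whenever $a\le a'$ and $t'\le t$.

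Define $\sigma_a(\omega):=\inf\{q\in\mathbb Q:\ q>0,\ \omega\notin A_a(q)\}$. Almost surely, $\{\sigma_a>t\}$ is the union of the $A_a(q)$ over rational $q>t$. Since $g_a$ is right-continuous, this union has probability $g_a(t)$. For $t>0$ it is contained in $A_a(t)$ a.s., so
\[
\{\sigma_a>t\}=A_a(t)\quad\text{a.s.}
\]
Thus each $\sigma_a$ is an $\F^X$-stopping time, and $\sigma\in\TT$.

Now apply Proposition \ref{prop:key} to the array given by $\rho$, and pass to the limit in $\Pi$. This gives the inequality in (i) and the estimate \eqref{eq:stab}. Proposition \ref{prop:value}, applied to $\sigma$, gives
\begin{equation}\label{eq:sandwich}
v_{\sigma_a}(t,x)\le u_a(t,x)\le u_k^J(t,x)\le\P(A_a^\Pi(t),\,X_t>x).
\end{equation}
The right side converges to the left side, which completes (i).

If $v_{\rho_a}(t,\cdot)=u_a(t,\cdot)$, then $\Delta=0$ for $\phi=\arctan$. Letting $\eta\downarrow0$ and then $\delta\downarrow0$ in \eqref{eq:stab} completes (ii).

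Finally, $\{\sigma_a^J>t\}$ is the limit of $A_a^{(J,G)}(t)$ as $G$ increases. Since the full net converges to $A_a(t)$, we get $\P(\{\sigma_a^J>t\}\triangle\{\sigma_a>t\})\to0$ as $J$ increases. Applying this at the points of an arbitrarily fine finite partition of $[0,\infty]$ gives (iii).
\end{proof}

\subsection{Identification of the hitting times}

\begin{proof}[Proof of Theorem \ref{thm:barrier}]
Taking $J=I$ in \eqref{eq:sandwich} gives $u_k=u_k^I$. For $t>0$, Theorem \ref{thm:main}(i) gives
\[
d_k(t,x):=u_{k-1}(t,x)+w_k(t)-u_k(t,x)=\P(\sigma_{k-1}\le t<\sigma_k,\ X_t\le x).
\]
Since $X$ is right-continuous with atomless marginals, $d_k$ is continuous and nondecreasing in $x$, and right-continuous in $t$. So $\Rc^k=\{x\le b_k(t)\}$, where $b_k(t):=\sup\{x:d_k(t,x)=0\}$ is Borel. Let $Q$ be a countable set as in Lemma \ref{lem:count}, chosen to work for all of $b_1,\dots,b_n$.

\textbf{Step 1: a.s., $X_t\ge b_k(t)$ for all $t>0$ in $[\sigma_{k-1},\sigma_k)$.} By Lemma \ref{lem:count}, a violation at some time $t$ produces a violation at some $q\in Q$. For each fixed $q$, the definition of $b_k$ gives $\P(\sigma_{k-1}\le q<\sigma_k,\ X_q<b_k(q))=0$.

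\textbf{Step 2: a.s.\ on $\{\sigma_k<\infty\}$, $X_{\sigma_k}\le b_k(\sigma_k)$.} By Lemma \ref{lem:switch}, the expectation in \eqref{eq:rec} equals
\[
u_k(t,x)+\P(R<\sigma_k\le t,\ X_t>x)+\E\big[d_k(R,Y_R^{t,x})\one_{\{R>0\}}\big].
\]
Choose a minimizing sequence along which the last two terms are summable. By the Borel--Cantelli lemma, almost surely and for all rational $t>0$ and $x$,
\begin{equation}\label{eq:touch}
\sigma_k\le t\ \text{ and }\ X_t>x\quad\Longrightarrow\quad\inf_{r\in[\sigma_k,t]}d_k(r,Y_r^{t,x})=0.
\end{equation}
Fix such an outcome with $s:=\sigma_k\in(0,\infty)$, and suppose that $d_k(s,X_s)>0$. By continuity, there are $z<X_s$ with $d_k(s,z)>0$, and $y<X_0$ with $\Phi_s(y)>z$. By right-continuity, there is a rational $t>s$ such that
\[
\Phi_r(y)>z\quad\text{and}\quad d_k(r,z)\ge\tfrac12d_k(s,z)\qquad\text{for }r\in[s,t].
\]
Choose a rational $x\in(\Phi_t(y),X_t)$. Then $Y_r^{t,x}>\Phi_r(y)>z$ on $[s,t]$, which contradicts \eqref{eq:touch}.

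\textbf{Step 3: weak and strict hitting agree.} Fix $\delta>0$. For $y\in\R$, set $\theta_0(y)=\theta_0^<(y)=\delta$ and
\begin{align*}
\theta_k(y)&:=\inf\{t\ge\theta_{k-1}(y):\ \Phi_{\delta,t}(y)\le b_k(t)\},\\
\theta^<_k(y)&:=\inf\{t\ge\theta^<_{k-1}(y):\ \Phi_{\delta,t}(y)<b_k(t)\}.
\end{align*}
By Lemma \ref{lem:count}, the second infimum may be restricted to $t\in Q$. So $\theta_k^<$ is jointly measurable in $y$ and the increments of $\Phi$ after time $\delta$. Each $\Phi_{\delta,t}$ is strictly increasing, so induction on $k$ gives
\[
\theta_k^<(y')\le\theta_k(y)\le\theta_k^<(y)\qquad\text{for }y'<y.
\]
Thus $\theta_k^<$ is nondecreasing, and it equals $\theta_k$ except at its countably many jumps. The variable $X_\delta$ is atomless and independent of the increments after $\delta$. By Fubini's theorem, $\theta_k(X_\delta)=\theta_k^<(X_\delta)$ a.s.

\textbf{Step 4: conclusion.} On $\{\sigma_1>\delta\}$, Steps 1 and 2 give inductively
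\[
\theta_k(X_\delta)\le\sigma_k\le\theta_k^<(X_\delta).
\]
By Step 3, $\sigma_k=\inf\{t\ge\sigma_{k-1}\vee\delta:\ X_t\le b_k(t)\}$ a.s.\ on this event. Since $\sigma_1>0$ a.s., letting $\delta\downarrow0$ along a sequence gives the formula. Step 2 shows that the infimum is attained.
\end{proof}

\section{Proofs of the optimality results}\label{sec:opt}

\begin{proof}[Proof of Theorem \ref{thm:opt}]
Optional sampling and Fubini's theorem give
\[
\E[Z_{T\wedge\sigma_a}]-\E[Z_{T\wedge\rho_a}]=\int_0^T\Delta(t)\,dt,\qquad
\Delta(t):=\E\big[h(t,X_t)(\one_{\{\sigma_a>t\}}-\one_{\{\rho_a>t\}})\big].
\]
The two stopping times have the same law and $X_t$ is atomless. Hence, for a.e.\ $t$,
\[
\Delta(t)=\int_\R\big(u_a(t,x)-v_{\rho_a}(t,x)\big)\,h(t,dx)\ge0.
\]
Letting $T\to\infty$ gives the inequality.

Suppose that equality holds and that $h(t,\cdot)$ is strictly increasing for a.e.\ $t$. For a.e.\ $t$, the integrand above is continuous and nonnegative, its integral is zero, and $h(t,dx)$ has full support. So the integrand vanishes identically. By Theorem \ref{thm:main}(ii), $\{\rho_a>t\}=\{\sigma_a>t\}$ a.s.\ for a dense set of $t$. Hence $\rho_a=\sigma_a$ a.s.
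\end{proof}

For Theorem \ref{thm:dual} we first build multipliers that look into the future, in the spirit of Davis and Karatzas \cite{DK}, and then project them. We use the following form of Mertens' decomposition \cite[Appendix 1]{DM}. Let $U$ be a bounded optional process indexed by $[0,\infty]$, with $\E[U_\theta]\ge\E[U_{\theta'}]$ for all stopping times $\theta\le\theta'$. Then $U=M-K$, where $M$ is a uniformly integrable right-continuous martingale and $K$ is nondecreasing with $K_0=0$.

\begin{proof}[Proof of Theorem \ref{thm:dual}]
\textbf{Step 1: the multipliers.} Let finite sets $Q_m$ increase to the set $Q$ of the proof of Theorem \ref{thm:barrier}. Fix $(k,t,x)$, and write $Y=Y^{t,x}$ and $C=\{X_t>x\}$. Put $R_{k+1}^m:=t$ and, for $l=k,\dots,1$,
\[
R_l^m:=\max\{r\in Q_m\cup\{t\}:\ r\le R_{l+1}^m,\ Y_r\le b_l(r)\},
\]
with $R_l^m:=0$ if the set is empty. These times belong to $\Bc^t$, and they are nondecreasing in both $l$ and $m$. So the limits
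\[
\pi_l(s):=\lim_m\one_{\{0<R_l^m<s\}},\qquad
\gamma_l(s):=\one_C\Big(\pi_l(s)+\lim_m\one_{\{R_l^m=0\}}\Big)
\]
exist. They are jointly measurable in $(s,t,x,\omega)$. Restoring their dependence on $(k,t,x)$, define
\[
\Psi^l_s:=\sum_{k\ge l}\int\pi_l^{k,t,x}(s)\,\Lambda_k(dt,dx),\qquad
\Gamma^l_s:=\sum_{k\ge l}\int\gamma_l^{k,t,x}(s)\,\Lambda_k(dt,dx).
\]
Put $\Gamma^{n+1}:=0$ and $\psi_l(s):=\E[\Psi_s^l]$. Then $\psi_l$ is bounded and nondecreasing, with $\psi_l(0)=0$. Moreover:
\begin{enumerate}
\item[(a)] $\Psi^l-\Gamma^l$ is nondecreasing in $s$. This is immediate from the definitions.
\item[(b)] $Z^l+\Gamma^{l+1}\le\Gamma^l$. This follows from $R_l^m\le R_{l+1}^m$; the term $k=l$ uses $R_{l+1}^m=t$.
\item[(c)] $\E[\Psi^l_\theta]=\E[\psi_l(\theta)]$ for every stopping time $\theta$. Indeed, for $R\in\Bc^t$, independence gives $\P(0<R<\theta)=\sum_{r>0}\P(R=r)\P(\theta>r)$. Bounded convergence and Fubini's theorem do the rest.
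\end{enumerate}

\textbf{Step 2: an identity at $\sigma$.} We claim that, almost surely,
\begin{equation}\label{eq:anticip}
\sum_kZ^k_{\sigma_k}=\Gamma^1_0+\sum_l\big(\Psi^l_{\sigma_l}-\Psi^l_{\sigma_{l-1}}\big).
\end{equation}
Fix an outcome on which the conclusions of Theorem \ref{thm:barrier} hold and $\sigma_1>0$. It suffices to show that, for each $(k,t,x)$ and all large $m$,
\begin{equation}\label{eq:cross}
\one_C\one_{\{t<\sigma_k\}}=\one_C\one_{\{R_1^m=0\}}+\sum_{l\le k}\one_{\{R_l^m>0,\ \sigma_{l-1}\le R_l^m<\sigma_l\}}.
\end{equation}

Off $C$, if $r=R_l^m>0$ then $X_r\le Y_r\le b_l(r)$. So $r\notin[\sigma_{l-1},\sigma_l)$, and both sides of \eqref{eq:cross} vanish.

On $C$, suppose that $\sigma_l\le R_{l+1}^{m_0}$ for some $m_0$. Then $Y_{\sigma_l}<X_{\sigma_l}\le b_l(\sigma_l)$. So there is $q\in Q\cup\{t\}$ in $[\sigma_l,R^{m_0}_{l+1}]$ with $Y_q\le b_l(q)$. If the interval is a single point we take that point, and otherwise we use Lemma \ref{lem:count}. It follows that $\sigma_l\le R_l^m$ for large $m$. Hence, for large $m$ and all $l\le k$, we have $\one_{\{R_l^m<\sigma_l\}}=\one_{\{R_{l+1}^m<\sigma_l\}}$. Therefore
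\[
\sum_{l\le k}\one_{\{\sigma_{l-1}\le R_l^m<\sigma_l\}}=\sum_{l\le k}\big(\one_{\{R_{l+1}^m<\sigma_l\}}-\one_{\{R_l^m<\sigma_{l-1}\}}\big)=\one_{\{t<\sigma_k\}}.
\]
Since $\sigma_1>0$, a term with $R_l^m=0$ contributes only when $l=1$. This proves \eqref{eq:cross}.

\textbf{Step 3: projection.} Let $\widehat\Gamma^l$ be the optional projection of $\Gamma^l$, and put $U^l:=\widehat\Gamma^l-\psi_l$. By (c), $\E[U^l_\theta]=\E[\Gamma^l_\theta-\Psi^l_\theta]$. By (a), this is nonincreasing in $\theta$. Write $U^l=M^l-K^l$ by Mertens' decomposition.

The process $Z^l$ is adapted and left-continuous. So (b) gives $Z^l\le\widehat\Gamma^l-\widehat\Gamma^{l+1}$ outside an evanescent set. Hence
\[
\sum_lZ^l_{s_l}\le\widehat\Gamma^1_0+\sum_l\big(\widehat\Gamma^l_{s_l}-\widehat\Gamma^l_{s_{l-1}}\big).
\]
Since $\widehat\Gamma^l=\psi_l+M^l-K^l$ with $K^l$ nondecreasing, and $\widehat\Gamma_0^1=M_0^1$, we obtain \eqref{eq:dual}. At $s=\sigma$, the two sides of \eqref{eq:dual} have the same expectation, by (c) and \eqref{eq:anticip}. So they agree almost surely.
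\end{proof}

\appendix
\section{Technical lemmas}

The first lemma plays the role of the landmark points of \cite{CCCS}, without any semicontinuity.

\begin{lemma}\label{lem:count}
For every $b:(0,\infty)\to[-\infty,\infty]$ there is a countable set $Q\subset(0,\infty)$ with the following property. If a real function $f$ is right-continuous at $t>0$ and $f(t)<b(t)$, then every interval $[t,t+\varepsilon)$ contains some $q\in Q$ with $f(q)<b(q)$.
\end{lemma}

\begin{proof}
For rational $x$ let $T_x:=\{b>x\}$. Let $Q_x$ consist of a countable dense subset of $T_x$, together with the countably many points of $T_x$ that are isolated from the right. Then $Q_x$ meets $[t,t+\varepsilon)$ whenever $t\in T_x$. Take $Q:=\bigcup_xQ_x$. Given $f$ and $t$, choose a rational $x\in(f(t),b(t))$, and shrink $\varepsilon$ so that $f<x$ on $[t,t+\varepsilon)$.
\end{proof}

\begin{lemma}\label{lem:general}
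Let $I=\{1,\dots,n\}$, and suppose that all paths $t\mapsto\Phi_t(y)$ are continuous. Then the infimum in \eqref{eq:rec} with $J=I$ is unchanged if it is taken over all $[0,t]$-valued $R$ such that $\{R\ge r\}\in\Hc_{r,t}$ for every $r$.
\end{lemma}

\begin{proof}
This class contains $\Bc^t$. Conversely, let finite sets $G_m\ni0$ increase to a dense subset of $[0,t]$ that contains all atoms of $\mu_1,\dots,\mu_n$ in $[0,t]$. For $R$ in the class, the time $R_m:=\max\{r\in G_m:r\le R\}$ belongs to $\Bc^t$.

On $\{R\in\bigcup_mG_m\}$ we have $R_m=R$ for large $m$. Elsewhere $R$ is positive and is not an atom. By Theorems \ref{thm:main}(i) and \ref{thm:barrier} and the continuity of $X$, the function $u_{k-1}+w_k$ is then continuous at $(R,Y_R^{t,x})$. Also $(R_m,Y^{t,x}_{R_m})\to(R,Y_R^{t,x})$. By bounded convergence, the expectation in \eqref{eq:rec} at $R_m$ tends to its value at $R$.
\end{proof}

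\begin{thebibliography}{99}
\bibitem{An} S.~V. Anulova. On Markov stopping times with a given distribution for a Wiener process. \emph{Theory Probab. Appl.} 25, 1980.
\bibitem{BCGH} J.~Backhoff, A.~M.~G. Cox, A.~Grass and M.~Huesmann. Switching identities by probabilistic means. arXiv:2002.12840.
\bibitem{BM} E.~Bayraktar and C.~W. Miller. Distribution-constrained optimal stopping. \emph{Math. Finance} 29, 2019.
\bibitem{BEES} M.~Beiglb\"ock, M.~Eder, C.~Elgert and U.~Schmock. Geometry of distribution-constrained optimal stopping problems. \emph{Probab. Theory Related Fields} 172, 2018.
\bibitem{CCCS} X.~Chen, L.~Cheng, J.~Chadam and D.~Saunders. Existence and uniqueness of solutions to the inverse boundary crossing problem for diffusions. \emph{Ann. Appl. Probab.} 21, 2011.
\bibitem{CS} P.~Clifford and A.~Sudbury. A sample path proof of the duality for stochastically monotone Markov processes. \emph{Ann. Probab.} 13, 1985.
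\bibitem{CG} A.~M.~G. Cox and A.~M. Grass. Delayed switching identities and multi-marginal solutions to the Skorokhod embedding problem. arXiv:2312.04218.
\bibitem{COT} A.~M.~G. Cox, J.~Ob{\l}\'oj and N.~Touzi. The Root solution to the multi-marginal embedding problem: an optimal stopping and time-reversal approach. \emph{Probab. Theory Related Fields} 173, 2019.
\bibitem{DK} M.~H.~A. Davis and I.~Karatzas. A deterministic approach to optimal stopping. In \emph{Probability, Statistics and Optimisation}. Wiley, 1994.
\bibitem{DM} C.~Dellacherie and P.-A. Meyer. \emph{Probabilities and Potential B}. North-Holland, 1982.
\bibitem{DH} S.~Deng and D.~Huang. Distribution-constrained optimal multiple stopping: the Root-type solution. arXiv:2608.27374, August 2026.
\bibitem{DZ} S.~Deng and X.~Zhang. Distribution-constrained maximum stopping of maximum type. arXiv:2610.01585, 2026.
\bibitem{EJ} E.~Ekstr\"om and S.~Janson. The inverse first-passage problem and optimal stopping. \emph{Ann. Appl. Probab.} 26, 2016.
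\bibitem{K} S.~K\"allblad. A dynamic programming approach to distribution-constrained optimal stopping. \emph{Ann. Appl. Probab.} 32, 2022.
\bibitem{KS} A.~Klump and M.~Savov. Conditions for existence and uniqueness of the inverse first-passage time problem applicable for L\'evy processes and diffusions. arXiv:2305.10967.
\bibitem{Ku} H.~Kunita. \emph{Stochastic Flows and Stochastic Differential Equations}. Cambridge University Press, 1990.
\bibitem{Nu} D.~Nualart. \emph{The Malliavin Calculus and Related Topics}, 2nd edition. Springer, 2006.
\bibitem{RTT} A.~Richard, X.~Tan and N.~Touzi. On the Root solution to the Skorokhod embedding problem given full marginals. arXiv:1810.10048.
\bibitem{Sato} K.~Sato. \emph{L\'evy Processes and Infinitely Divisible Distributions}. Cambridge University Press, 1999.
\bibitem{S} D.~Siegmund. The equivalence of absorbing and reflecting barrier problems for stochastically monotone Markov processes. \emph{Ann. Probab.} 4, 1976.
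\end{thebibliography}

\end{document}
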